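\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,thmtools,thm-restate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CONGEST}{\textsf{CONGEST}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\symmetry}{\textsc{symmetry}}
\newcommand{\name}{\mathrm{name}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\lab}{\mathrm{lab}}

\title{Isomorphism and Automorphisms of Planar and Bounded-Treewidth Networks in the \CONGEST{} Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Having a non-trivial automorphism is a basic graph property that monadic second-order logic cannot express. After proving Courcelle's theorem in the \CONGEST{} model, Jauregui, Li, Montealegre and Todinca asked whether networks of bounded treewidth and diameter $D$ can decide this property in $\Ot(D)$ rounds.

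We show that they can, and that planar networks can too. On both classes, a randomized $\Ot(D)$-round algorithm computes the orbits of the automorphism group and an $O(\log n)$-bit fingerprint of the isomorphism type of the network. In particular, the network can test whether it is isomorphic to a graph held by one of its vertices. The best bound previously known for this task was $O(n)$ rounds.

The running time is optimal up to polylogarithmic factors, and randomness is necessary: deterministic algorithms need $\Omega(n/\log^2 n)$ rounds even on trees of diameter $O(\log n)$. Our main tool is a hierarchical decomposition of logarithmic depth that is preserved by all isomorphisms and can be built and evaluated with little congestion.
\end{abstract}

\section{Introduction}

\subsection{Isomorphism on Structured Graphs}

Planar graphs and graphs of bounded treewidth are the two classical families on which graph isomorphism is tractable. For planar graphs it can be solved in linear time~\cite{HT72,HW74}. For graphs of treewidth $k$ it can be solved in polynomial time~\cite{Bod90}, and even in time $f(k)\cdot n^{O(1)}$~\cite{LPPS17,GNSW20}.

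These results do not follow from Courcelle's theorem. A colored path has a non-trivial automorphism exactly when its colors form a palindrome, and palindromes are not definable in monadic second-order logic (MSO). Dynamic programming over an arbitrary tree decomposition does not help either, because an isomorphism need not respect the decomposition.

\subsection{Distributed Computing and Complexity Barriers}

In the \CONGEST{} model~\cite{Peleg00}, the input is the communication network itself, a connected graph with $n$ vertices and diameter $D$. Vertices have distinct $O(\log n)$-bit identifiers and unlimited computing power. In each round, $O(\log n)$ bits can cross each edge. For a global problem the natural target is $\Ot(D)$ rounds, where $\Ot$ hides factors polylogarithmic in $n$.

This target has been reached for embedding and minimum spanning trees in planar networks~\cite{GH16a,GH16b}. Jauregui, Li, Montealegre and Todinca~\cite{JLMT} reached it for all MSO properties on networks of bounded treewidth. Their first open question is whether one can go beyond MSO, and specifically whether the existence of a non-trivial automorphism can be decided in $\Ot(D)$ rounds.

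For isomorphism, Levi and Medina~\cite{LM20} gave a randomized $O(n)$-round algorithm that compares an arbitrary network with a graph held by one vertex. On sparse networks this matches the cost of collecting the whole graph. They obtained $\Ot(D)$ rounds for outerplanar and bounded-degree minor-free networks, but only for property testing, where non-isomorphic inputs are promised to be far apart.

Two obstacles stand in the way of an exact algorithm. The usual distributed tools break ties by identifiers or coin flips, so they decompose isomorphic networks differently. Sequential algorithms avoid this by trying all choices of a few root vertices, but even $n$ choices are too many for us.

\subsection{Our Results}

We solve the following problem. Vertices may carry colors of $O(\log n)$ bits, which isomorphisms must preserve.

\begin{center}
\fbox{\parbox{0.93\textwidth}{\symmetry\\[2pt]
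\textbf{Input:} A vertex-colored network $G$.\\
\textbf{Output:} Every vertex $v$ learns
(a) whether $G$ has a non-trivial automorphism;
(b) an $O(\log n)$-bit label, such that two vertices have the same label if and only if they lie in the same orbit of $\mathrm{Aut}(G)$;
(c) an $O(\log n)$-bit fingerprint of $G$.}}
\end{center}

The fingerprint depends on a random string drawn by one vertex. We require that two $n$-vertex networks of the class under consideration, run with the same string, get the same fingerprint if and only if they are isomorphic. All guarantees hold with high probability, that is, with probability $1-n^{-c}$ for any fixed $c$.

Our first theorem answers the question of~\cite{JLMT}.

\begin{restatable}{theorem}{twthm}\label{thm:tw}
For every fixed $k$, a randomized \CONGEST{} algorithm solves \symmetry{} in $O(D\log^2 n)$ rounds on networks of treewidth at most $k$.
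\end{restatable}

The second covers planar networks, whose treewidth is unbounded.

\begin{restatable}{theorem}{planarthm}\label{thm:planar}
A randomized \CONGEST{} algorithm solves \symmetry{} in $\Ot(D)$ rounds on planar networks.
\end{restatable}

If one vertex holds a graph $H$, it can draw the random string and simulate the algorithm on $H$ by itself. This gives the following improvement of the $O(n)$ bound of~\cite{LM20} for the two classes.

\begin{corollary}
A network that is planar or has bounded treewidth can decide in $\Ot(D)$ rounds, with high probability, whether it is isomorphic to a graph held by one of its vertices.
\end{corollary}

A path becomes asymmetric after a small change near one end, and the other end needs $\Omega(D)$ rounds to notice. So both theorems are optimal up to polylogarithmic factors. Moreover, unlike the algorithms of~\cite{JLMT}, they cannot be made deterministic.

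\begin{restatable}{theorem}{lowerthm}\label{thm:lower}
Every deterministic \CONGEST{} algorithm that decides whether the network has a non-trivial automorphism needs $\Omega(n/\log^2 n)$ rounds, even on uncolored trees of diameter $O(\log n)$.
\end{restatable}

\subsection{Structure of the Paper}

Section~\ref{sec:overview} outlines the algorithms and Section~\ref{sec:related} discusses related work. Section~\ref{sec:prelim} sets up the framework they share. Theorems~\ref{thm:tw}, \ref{thm:planar} and~\ref{thm:lower} are proved in Sections~\ref{sec:tw}, \ref{sec:planar} and~\ref{sec:lower}. Section~\ref{sec:conclusion} lists open questions.

\section{Overview of Our Techniques}\label{sec:overview}

Both algorithms build a hierarchy of connected sets of edges, called pieces. It has $O(\log n)$ levels and is preserved by every isomorphism. Each piece meets the rest of the network in $O(1)$ vertices, which forces it to have diameter $O(D)$. The pieces of one level can therefore work as independent networks. Going up the hierarchy, each piece hashes its isomorphism type from the types of its children. The difficulty is that a piece may need to have very many children: a cycle, for example, has no canonical way of being cut.

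\subsection{Bounded Treewidth: Merging and Gathering}

Here the hierarchy is built from the bottom up, without computing a tree decomposition. We look for groups of constantly many pieces whose boundary cannot be reduced by passing to a large subgroup. Such groups overlap, and we cannot choose among them canonically. So we merge all groups that overlap substantially. Submodularity shows that the boundary stays small.

The merged set can be huge, so computing its type looks as hard as the original problem. The key fact is that it can always be \emph{gathered} at one vertex in $O(D)$ rounds (Lemma~\ref{lem:gather}). Either one vertex touches all its groups, as the center of a wheel does, or the set is so thin that it has only $O(D)$ members.

\subsection{Planar Networks: Splitting and Halving}

Here the hierarchy is built from the top down. Each piece is split at the center of its decomposition into 3-connected components, which we locate without constructing that decomposition. What remains is to identify a labeled 3-connected plane graph, and this is easy once a root is fixed.

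To find a root, we let all candidates grow Voronoi cells at once. If two cells differ, at least half of the candidates can be discarded. If all cells look alike, then the candidates form one orbit, because the sphere is simply connected (Lemma~\ref{lem:map}).

\section{Other Related Work}\label{sec:related}

Isomorphism is known to have polylogarithmic-depth and logarithmic-space algorithms for bounded treewidth~\cite{GV06,ES17} and for planar graphs~\cite{MR91,DLNTW09}. These compare distant parts of the input freely, so they do not yield fast \CONGEST{} algorithms. Symmetry is also a standard hard example for local certification~\cite{GS16} and a standard example for distributed interactive proofs~\cite{KOS18}. Those models rely on a prover who sees the whole graph.

Several of our ingredients come from earlier work. Shrinking a graph of bounded treewidth by a constant factor per phase is the method of Bodlaender and Hagerup~\cite{BH98}. Keeping boundaries small by merging only well-linked sets is due to Korhonen~\cite{Kor25}. Chang and Su~\cite{CS22} gather clusters of a minor-free network at a vertex of high degree.

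In the planar case, the reduction to 3-connected components follows Hopcroft and Tarjan~\cite{HT72}, and hashing the types of subtrees follows Miller and Reif~\cite{MR91}. We find short cycles through an orientation of bounded out-degree, in the spirit of~\cite{CN85,BE10}, and we measure the weight inside a curve by a flow, as in~\cite{PP93}. Covering arguments like the one in Lemma~\ref{lem:map} are classical for anonymous networks~\cite{Ang80}.

\section{Preliminaries}\label{sec:prelim}

The network $G=(V,E)$ is simple and connected, with $n\ge3$. A breadth-first search (BFS) gives all vertices $n$ and a 2-approximation of $D$. A \emph{word} is $O(\log n)$ bits. Hidden constants may depend on $k$.

\subsection{Pieces and Hierarchies}

A \emph{piece} is a non-empty connected set $X$ of edges together with a set $\partial X$ of its vertices, called \emph{terminals}. The terminals must include every vertex incident with both $X$ and $E\setminus X$. We also view $X$ as a graph and as a network. A \emph{frame} of $X$ is a linear order of $\partial X$.

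\begin{lemma}\label{lem:diam}
A piece with $O(1)$ terminals has diameter $O(D)$.
\end{lemma}
\begin{proof}
A piece without terminals is all of $G$. Otherwise, a shortest path in $G$ from a vertex of $X$ to its nearest terminal stays in $X$. Hence $X$ is covered by $|\partial X|$ balls of radius $D$, measured in $X$. A shortest path of $X$ has at most $2D+1$ vertices in each ball.
\end{proof}

A \emph{hierarchy} is a rooted tree of pieces. Its root is $E$, with no terminals, and its leaves are the single edges. The children of a piece $X$ partition $X$, and a terminal of $X$ is a terminal of every child containing it. Each piece has an integer \emph{level}, strictly monotone along root-to-leaf paths.

Our hierarchies have $O(\log n)$ levels and $O(1)$ terminals per piece. They are \emph{canonical}: every isomorphism between two networks maps one hierarchy onto the other, with levels and terminals. An \emph{isomorphism of framed pieces} $(X,\psi)\to(X',\psi')$ is a graph isomorphism that preserves colors, maps $\psi$ to $\psi'$, and maps the hierarchy rooted at $X$ to the one rooted at $X'$.

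\begin{definition}\label{def:eval}
To \emph{evaluate} a piece $X$ is to compute the following $O(\log n)$-bit values, for all frames $\psi$ of $X$, all children $Y$ of $X$ and all frames $\varphi$ of $Y$.
\begin{enumerate}
\item A value $\name(X,\psi)$, known to the vertices of $X$. Two names are equal if and only if the framed pieces are isomorphic. This also applies across two networks run with the same random string.
\item A value $\pos(X,\psi;Y,\varphi)$, known to the vertices of $Y$. It equals $\pos(X',\psi';Y',\varphi')$ if and only if some isomorphism $(X,\psi)\to(X',\psi')$ maps $(Y,\varphi)$ to $(Y',\varphi')$.
\item A bit $\sym(X)$, telling whether some automorphism of $(X,\psi)$ moves a framed child. It does not depend on $\psi$.
\end{enumerate}
\end{definition}

A leaf has at least one terminal, so a frame distinguishes its two ends. Its name consists of its level, its number of terminals and the colors of its ends in this order.

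\subsection{Hashing}

We work over a prime field of sufficiently large size $n^{O(1)}$. A string is hashed by evaluating it, as a monic polynomial, at a random point. A multiset is hashed by first hashing its elements to values $a_i$ and then evaluating $\prod_i(x-a_i)$ at a new random point. This product can be aggregated along a tree.

Hashing is done in \emph{batches}. Each batch has its own random point, and its index is appended to the hash value. The inputs of a batch will be polynomially many objects of polynomial size, determined by earlier batches. By a union bound, with high probability no batch has a collision, even across two runs. We assume this from now on. One vertex draws the points and pipelines them down a BFS tree. Their number will be within our round bounds.

\subsection{From Evaluated Hierarchies to Orbits}

\begin{lemma}\label{lem:join}
A vertex that knows $\partial X$, and the terminals and names of all children of $X$, can compute all values of Definition~\ref{def:eval} for $X$.
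\end{lemma}
\begin{proof}
A \emph{layout} is an ordering of the children together with a frame for each. Its \emph{code} with respect to $\psi$ lists the names of the framed children. It also records which entries of their frames are the same vertex, and the rank in $\psi$ of each entry that belongs to $\partial X$.

Children meet only in terminals. Hence, for pieces of the same level, two layouts have the same code exactly when an isomorphism of the framed pieces maps one layout to the other. Let $\name(X,\psi)$ be the hash of the least code. Let $\pos(X,\psi;Y,\varphi)$ be the hash of the least code of a layout starting with $(Y,\varphi)$. Finally, $\sym(X)$ holds exactly when two distinct framed children have the same position.
\end{proof}

\begin{lemma}\label{lem:outputs}
Once all pieces of a canonical hierarchy are evaluated, \symmetry{} can be solved in $O(D)$ more rounds.
\end{lemma}
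\begin{proof}
The fingerprint is the name of the root.

We claim that $G$ has a non-trivial automorphism if and only if $\sym(X)$ holds for some $X$. An automorphism of $(X,\psi)$ extends to $G$ by the identity. Conversely, a non-trivial automorphism of $G$ moves some framed leaf. Take a moved framed piece closest to the root. Its parent $X$ is fixed together with its frames, so $\sym(X)$ holds. The disjunction of these bits is computed on a BFS tree.

For the orbits, give the root the label $0$. For a child $Y$ of $X$, let
\[
\lab(Y,\varphi)=\min_\psi\,\bigl(\lab(X,\psi),\ \pos(X,\psi;Y,\varphi)\bigr).
\]
The vertices of $Y$ can compute this without communication. We show by induction that two framed pieces have the same label exactly when an automorphism of $G$ maps one to the other. Labels are invariant under automorphisms, which gives one direction.

Suppose that $\lab(Y,\varphi)=\lab(Y',\varphi')$, and let $\psi,\psi'$ attain the minima. By induction, an automorphism $g$ of $G$ maps $(X,\psi)$ to $(X',\psi')$. By equality of positions, an isomorphism $g'$ between these framed pieces maps $(Y,\varphi)$ to $(Y',\varphi')$. The two maps agree on $\partial X$. So $g'$ on $X$ and $g$ elsewhere form the required automorphism.

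A vertex $v$ now takes the least pair consisting of the label of a framed incident edge and the rank of $v$ in that frame ($0$ if $v$ is not a terminal). It outputs the hash of this pair.
\end{proof}

\section{Networks of Bounded Treewidth}\label{sec:tw}

This section proves the following theorem.

\twthm*

Throughout the section, $\partial X$ is exactly the set of vertices incident with both $X$ and $E\setminus X$, and $\lambda(X)=|\partial X|$. The other vertices of $X$ are \emph{inner}. For all $X,Y\subseteq E$,
\begin{equation}\label{eq:sub}
\lambda(X\cup Y)+\lambda(X\cap Y)\le\lambda(X)+\lambda(Y),\qquad
\lambda(X\setminus Y)+\lambda(Y\setminus X)\le\lambda(X)+\lambda(Y).
\end{equation}
Both inequalities hold for the contribution of each vertex separately.

\subsection{Well-Linked Atoms}

A set $X\subseteq E$ is \emph{well-linked} if every bipartition $(A,B)$ of $X$ satisfies $\max(\lambda(A),\lambda(B))\ge\lambda(X)$. Such a set is connected: otherwise $\lambda(X)=\lambda(A)+\lambda(B)$ for a bipartition with both terms positive.

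The algorithm maintains a partition of $E$ into well-linked pieces, called \emph{atoms}. Initially they are the single edges. Each phase merges disjoint sets of atoms, and the new atoms form the next level of the hierarchy. We identify a set $X$ of atoms with its union, and $|X|$ counts its atoms. Put $b=3(k+1)$. Parts (a) and (b) of the next lemma are known~\cite{Kor25}.

\begin{lemma}\label{lem:wl}
\begin{enumerate}
\item[(a)] Every well-linked set $X$ has $\lambda(X)\le b$.
\item[(b)] If a set $X$ of atoms is not well-linked, then it has a bipartition $(A,B)$ into sets of atoms with $\lambda(A),\lambda(B)<\lambda(X)$.
\item[(c)] If there are $N\ge2t$ atoms, then there are at least $N/(8t)$ disjoint sets $X$ of atoms with $t\le|X|<2t$ and $\lambda(X)\le4b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The branchwidth of $G$ is at most $k+1$~\cite{RS91}. That is, $E$ is the leaf set of a tree with internal degrees three in which each side $S$ of each edge has $\lambda(S)\le k+1$. Direct each tree edge toward a side $S$ with $\lambda(X\cap S)\ge\lambda(X)$, and take a sink. If the sink is a leaf, then $\lambda(X)\le2$. Otherwise its three branches $S_i$ satisfy $\lambda(X\setminus S_i)\ge\lambda(X)$, so $\lambda(S_i\setminus X)\le k+1$ by~\eqref{eq:sub}. These three sets partition $E\setminus X$, so $\lambda(X)\le b$.

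(b) Start with any bipartition $(A,B)$ of the edges of $X$ witnessing that $X$ is not well-linked. If an atom $a$ meets both sides, we may assume $\lambda(a\cap A)\ge\lambda(a)$. By~\eqref{eq:sub}, $\lambda(A\cup a)\le\lambda(A)$ and $\lambda(B\setminus a)\le\lambda(B)$. Move $a$ into $A$, and repeat.

(c) Split the set of all atoms recursively. If the current set $X$ has $\lambda(X)\le b$, split off one atom. Otherwise split it by (a) and (b). This gives a binary tree whose leaves are the atoms and whose subtrees all have $\lambda\le2b$.

Repeatedly cut off a minimal subtree with at least $t$ remaining leaves. This yields at least $N/(4t)$ parts, each with at least $t$ and fewer than $2t$ atoms. The parts form a forest, so at least half of them have at most one child part. Such a part is a subtree, or a subtree minus a subtree, and has $\lambda\le4b$.
\end{proof}

\subsection{Fans and Blocks}

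We first fix constants that depend only on $k$. Let $\Gamma=(8b+1)4^{4b}$ and $t_0=1$. For $\gamma=1,\dots,\Gamma$, let
\[
s_\gamma=t_{\gamma-1},\qquad
\nu_\gamma=\gamma(bs_\gamma)^{s_\gamma+1},\qquad
p_\gamma=\nu_\gamma+2s_\gamma,\qquad
m_\gamma=bp_\gamma+1,\qquad
t_\gamma=2^\gamma p_\gamma m_\gamma .
\]
Let $M=2t_\Gamma$. We omit the index $\gamma$ when it is clear.

The \emph{degree} of a vertex is the number of atoms containing it. A \emph{hub} is a vertex of degree greater than $M$. For a set $X$ of at most $M$ atoms, let $h(X)$ be the number of hubs it contains; all of them lie in $\partial X$. The \emph{grade} of $X$ is
\[
\mathrm{gr}(X)=(2\lambda(X)+1)\,4^{h(X)}.
\]
The grade determines both $\lambda(X)$ and $h(X)$.

Join two atoms of $X$ if they share an inner vertex of $X$. We call $X$ \emph{solid} if the resulting graph is connected. In general, each component $C$ of this graph is solid and has $\partial C\subseteq\partial X$. A solid set of at most $M$ atoms has no inner hub. Hence \emph{each atom belongs to $O(1)$ solid sets of at most $M$ atoms.}

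\begin{definition}
A \emph{$\gamma$-petal} is a solid set $P$ with $|P|\le p$ such that at least $m$ solid sets of at most $p$ atoms have boundary exactly $\partial P$. A \emph{$\gamma$-fan} is the union of all $\gamma$-petals with a given boundary.

A \emph{$\gamma$-block} is a solid set $X$ of grade $\gamma$ with $p\le|X|\le M$, all of whose subsets with at least $s$ atoms have grade at least $\gamma$.
\end{definition}

\begin{lemma}\label{lem:exists}
Every set $X_0$ with $t_\Gamma\le|X_0|<M$ and $\lambda(X_0)\le4b$ contains, for some $\gamma\le\Gamma$, a $\gamma$-block or $m_\gamma$ petals of a $\gamma$-fan.
\end{lemma}
\begin{proof}
Let $\gamma\le\Gamma$ be least such that some $X\subseteq X_0$ has grade $\gamma$ and $|X|\ge t_\gamma$. It exists because $\mathrm{gr}(X_0)\le\Gamma$. By minimality, all subsets of $X$ with at least $s=t_{\gamma-1}$ atoms have grade at least $\gamma$.

Each solid component of $X$ has grade at most $\gamma$. If one of them has at least $p$ atoms, it is a $\gamma$-block. Otherwise there are at least $2^\gamma m$ components. Their boundaries are subsets of $\partial X$, and $\lambda(X)\le\gamma$. So $m$ of them have the same boundary.
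\end{proof}

\begin{lemma}\label{lem:fan}
For each $\gamma$, the $\gamma$-fans are pairwise disjoint and well-linked.
\end{lemma}
\begin{proof}
Solid sets with boundary $Z$ are components of the graph joining atoms that share a vertex outside $Z$. So they are equal or disjoint. In particular, every boundary vertex of a petal has degree at least $m>p$. If two petals intersect and $P\not\subseteq P'$, then some inner vertex of $P$ lies in $\partial P'$. But an inner vertex of $P$ has degree at most $p$. Hence distinct petals are disjoint.

Let $F$ be a fan whose petals have boundary $Z$, and let $(A,B)$ be a bipartition of its atoms. Note that $\partial F\subseteq Z$. If one side contains a whole petal, then its boundary contains $\partial F$. Otherwise each petal has an inner vertex in $\partial A$, and $\lambda(A)\ge m>|Z|$. By Lemma~\ref{lem:wl}(b), $F$ is well-linked.
\end{proof}

\subsection{Merging Overlapping Blocks}

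Fix $\gamma$. All $\gamma$-blocks $X$ have the same values $r=\lambda(X)$ and $h=h(X)$. A subset of $X$ has at most $h$ hubs, so every subset with at least $s$ atoms has $\lambda\ge r$. With~\eqref{eq:sub}, this gives two rules, valid for every block $X$ and every set $S$ of atoms:
\begin{align}
|X\cap S|\ge s\ &\Longrightarrow\ \lambda(S\cup X)\le\lambda(S),\label{eq:add}\\
|X\setminus S|\ge s\ &\Longrightarrow\ \lambda(S\setminus X)\le\lambda(S).\label{eq:remove}
\end{align}
Two blocks are \emph{close} if they share at least $s$ atoms. A \emph{class} is a connected component of the closeness graph. By~\eqref{eq:add}, the union of any family of blocks that is connected in this graph has $\lambda\le r$. By Lemma~\ref{lem:diam}, it has diameter $O(D)$.

\begin{lemma}\label{lem:nibble}
At most $\nu$ atoms of a block $X$ belong to blocks that are not close to $X$.
\end{lemma}
\begin{proof}
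Let $x\in X\cap X'$, where $|X\cap X'|<s$. Call a vertex \emph{low} if it lies in fewer than $s$ atoms of $X$. Every inner vertex of $X'$ is low. The block $X'$ is solid and is not contained in $X$. So there is a sequence of fewer than $s$ atoms of $X$, starting at $x$, in which consecutive atoms share a low vertex and the last atom contains a low vertex of $\partial X$.

Count such sequences backward. There are at most $rs$ choices for the last atom and at most $bs$ for each earlier one. This leaves at most $rs(bs)^s\le\nu$ possibilities for $x$.
\end{proof}

The \emph{core} of a class is the union of its blocks, minus all blocks of other classes. Cores are pairwise disjoint. By Lemma~\ref{lem:nibble}, each block has at least $p-\nu=2s$ atoms in the core of its class.

\begin{lemma}\label{lem:core}
Every core is well-linked.
\end{lemma}
\begin{proof}
Let $S$ be the union of a class and $U$ its core. Each block of another class has at least $2s$ atoms outside $S$. Removing these blocks one at a time, \eqref{eq:remove} gives $\lambda(U)\le\lambda(S)$.

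Let $(A,B)$ be a bipartition of the atoms of $U$. One side, say $A$, contains at least $s$ atoms of some block of the class. Add this block to $A$, and then all the others in BFS order of the closeness graph. By~\eqref{eq:add}, $\lambda(S)\le\lambda(A)$. Thus $\lambda(U)\le\lambda(A)$, and Lemma~\ref{lem:wl}(b) applies.
\end{proof}

\subsection{Gathering a Class}

\begin{lemma}\label{lem:gather}
If $h\ge1$, then all blocks of a class contain the same hubs. If $h=0$, then the union of a class has $O(D)$ atoms.
\end{lemma}
\begin{proof}
Let $X,X'$ be close and $Y=X\cap X'$. Then $\lambda(Y)\le2r$. If $h(Y)<h$, then $\mathrm{gr}(Y)\le(4r+1)4^{h-1}<\gamma$, contrary to the definition of a block. So $X$, $Y$ and $X'$ contain the same hubs. This proves the first statement.

Now let $h=0$, and let $S$ be the union of the class. Fix one of its blocks $X_0$. Let $S_j$ be the union of the blocks at distance at most $j$ from $X_0$ in the closeness graph. By~\eqref{eq:add},
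\[
r=\lambda(S_0)\ge\lambda(S_1)\ge\lambda(S_2)\ge\cdots.
\]
The \emph{depth} of an atom of $S$ is the least $j$ such that it belongs to $S_j$.

Each depth has $O(1)$ atoms. Indeed, a block that meets $S_{j-1}$ without being contained in it has an inner vertex in $\partial S_{j-1}$. There are at most $r$ such vertices. Each lies in at most $M$ atoms, and each atom lies in $O(1)$ blocks.

It remains to show that few vertices join atoms of very different depths. Call $j$ a \emph{landing} if some vertex $z$ lies in an atom of depth $j$ and in an atom of depth at most $j-3$, but in no atom of depth $j-1$ or $j-2$.

\begin{claim}
If $j$ is a landing, then $\lambda(S_j)<\lambda(S_{j-1})$.
\end{claim}
\begin{proof}
Let $Y$ be a block at distance $j$ that contains an atom of depth $j$ at $z$. Let $Y'$ be a block at distance $j-1$ close to $Y$. Put
\[
Q=Y\cup Y',\qquad R=Q\setminus S_{j-3},\qquad I=R\cap S_{j-1}.
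\]
A block at distance at most $j-3$ is close to neither $Y$ nor $Y'$. It has at least $p\ge3s$ atoms, hence at least $s$ outside $Q$. So $\lambda(R)\le\lambda(Q)$ by~\eqref{eq:remove}. By Lemma~\ref{lem:nibble}, $I$ contains at least $2s$ atoms of $Y'$. Adding $Y'$ and then $Y$ to $I$ gives $\lambda(Q)\le\lambda(I)$ by~\eqref{eq:add}. Thus $\lambda(R)\le\lambda(I)$.

The vertex $z$ lies in both $\partial S_{j-1}$ and $\partial R$. It does not lie in $\partial I$, because all atoms of $I$ have depth $j-1$ or $j-2$. So the first inequality of~\eqref{eq:sub} is strict:
\[
\lambda(S_{j-1}\cup R)+\lambda(I)<\lambda(S_{j-1})+\lambda(R).
\]
Since $S_{j-1}\cup R=S_{j-1}\cup Y$, we get $\lambda(S_{j-1}\cup Y)<\lambda(S_{j-1})$. Adding the other blocks at distance $j$ does not increase $\lambda$.
\end{proof}

There are therefore at most $r$ landings. Call a vertex \emph{long} if it lies in two atoms of $S$ whose depths differ by more than $2M$. As $h=0$, it lies in at most $M$ atoms, so the sorted list of their depths has a gap of at least three. Hence it is a terminal of an atom whose depth is a landing. It follows that only $O(1)$ atoms contain a long vertex. Call these atoms, and those of $X_0$, \emph{special}.

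The graph $S$ has diameter $O(D)$. So every atom $x$ of $S$ is joined to $X_0$ by a sequence of $O(D)$ atoms of $S$ in which consecutive atoms share a vertex. Until the sequence first reaches a special atom, each step changes the depth by at most $2M$. Thus the depth of $x$ is within $O(D)$ of the depth of one of the $O(1)$ special atoms. Only $O(D)$ depths occur, and $|S|=O(D)$.
\end{proof}

\subsection{Wrap-up}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Suppose there are $N\ge M$ atoms. A phase considers $2\Gamma$ options: for each $\gamma$, the family of all $\gamma$-fans and the family of all $\gamma$-cores. It selects the option that covers the most atoms, breaking ties in a fixed order, and merges each set of this family into one atom. By Lemmas~\ref{lem:fan} and~\ref{lem:core}, the atoms remain well-linked. When $1<N<M$, all atoms are merged into the root. These rules do not refer to identifiers, so the hierarchy is canonical.

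By Lemma~\ref{lem:wl}(c), there are $N/(8t_\Gamma)$ disjoint sets to which Lemma~\ref{lem:exists} applies. Each of them contains at least two atoms covered by some option. So the selected option covers $\Omega(N)$ atoms. Every merged set has at least two atoms, and therefore there are $O(\log n)$ phases.

We now implement a phase in $O(D\log n)$ rounds. Each atom has an identifier and is a network of diameter $O(D)$. Its \emph{description} consists of its identifier, its names, its terminals and their degrees. This is $O(1)$ words.

\emph{Local exploration.} The atoms repeat $O(1)$ times a broadcast inside each atom, followed by an exchange at all vertices that are not hubs. In $O(D)$ rounds, each atom learns all solid sets of at most $M$ atoms that contain it, with the descriptions of their atoms. It also learns which of them are blocks, and which blocks are close to these.

\emph{Fans.} Each solid set $P$ of at most $p$ atoms sends the descriptions of its atoms, along its own edges, to the vertex of $\partial P$ with the least identifier. Each edge serves $O(1)$ sets, so this takes $O(D)$ rounds. The receiving vertices recognize the fans and know each of them completely.

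\emph{Cores.} The classes are computed by Bor\r{u}vka's method. Initially each block is a fragment. In each iteration every fragment flips a coin and picks a neighboring fragment in the closeness graph. A fragment showing tails joins the fragment it picked if that one shows heads. With high probability, $O(\log n)$ iterations suffice. A fragment communicates on the union of its blocks, which has diameter $O(D)$, and each edge belongs to $O(1)$ fragments. So an iteration takes $O(D)$ rounds. Afterwards every atom knows whether it belongs to a core, and to which.

Each core is then gathered using Lemma~\ref{lem:gather}. If $h\ge1$, each block sends the descriptions of its atoms, along its own edges, to its hub with the least identifier. This hub is the same for the whole class. If $h=0$, the $O(D)$ descriptions are pipelined along a BFS tree of the union of the class. Both take $O(D)$ rounds, since each edge belongs to $O(1)$ blocks.

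\emph{Evaluation.} The covered atoms are counted on a BFS tree of $G$, and the option is selected. A vertex that has gathered a new atom computes its terminals from the degrees and applies Lemma~\ref{lem:join}. It returns $O(1)$ words to each child along the same routes. The final merge of fewer than $M$ atoms is gathered at the root of the BFS tree.

The total is $O(D\log^2n)$ rounds, and Lemma~\ref{lem:outputs} completes the proof.
\end{proof}

\section{Planar Networks}\label{sec:planar}

We now turn to the second theorem.

\planarthm*

\subsection{Embeddings and the Tutte Decomposition}

\begin{proposition}[\cite{GH16a,GH16b,HHW18}]\label{prop:tools}
In a planar network with at most $n$ vertices and diameter $O(D)$, the following take $\Ot(D)$ rounds: computing a plane embedding, given by the clockwise order of the edges at each vertex; and computing the components of a given subgraph, together with a commutative and associative aggregate of $O(\log n)$-bit values over each component.
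\end{proposition}

We can also aggregate over all faces at once~\cite{GP17}. Add a node for each angle, and join it to its vertex and to the two neighboring angles of its face. The new graph is planar, has diameter $O(D)$, and can be simulated with constant overhead. Its new nodes form one component for each face. In particular, faces get identifiers.

Let $B$ be a 2-connected plane graph, and let $f\ne g$ be faces with $j\ge2$ common vertices. Join a point in $f$ and a point in $g$ to all these vertices. This cuts the sphere into $j$ regions and partitions the edges of $B$ into $j$ non-empty \emph{segments}, arranged in a cycle. Each segment meets the other edges in two consecutive common vertices.

We use the following standard form of the decomposition into 3-connected components.

\begin{proposition}[\cite{Tutte66,CE80,DT96}]\label{prop:tutte}
A 2-connected graph $B$ has a unique decomposition tree in which each node has a \emph{skeleton} on a subset of $V(B)$. A skeleton is a cycle, a bond of at least three parallel edges, or a simple 3-connected graph. No two cycles and no two bonds are adjacent. The edges $e$ of a skeleton represent sets $E(e)$ that partition $E(B)$. Each $E(e)$ is a single edge of $B$ or the part of $B$ beyond an incident tree edge, and it meets the rest of $B$ in the ends of $e$. Moreover:
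\begin{enumerate}
\item[(a)] Every bipartition of $E(B)$ whose sides share exactly two vertices comes from a bipartition of one skeleton: one edge against the rest, any bipartition of a bond, or a cycle cut into two paths.
\item[(b)] Every plane embedding of $B$ is obtained by gluing plane embeddings of the skeletons. Consequently, the cycle nodes correspond exactly to the pairs of faces with at least three common vertices, and the sets $E(e)$ are their segments. For an edge $e$ of any other skeleton, $E(B)\setminus E(e)$ is a segment of the two faces on either side of $E(e)$.
\end{enumerate}
\end{proposition}

\subsection{Canonical Balanced Splits}

Let $Z$ be a set of vertices of a connected graph $X$. A \emph{bridge} of $Z$ is an edge with both ends in $Z$, or the set of edges meeting one component of $X-Z$. Its \emph{attachments} are its vertices in $Z$. The \emph{torso} is the simple graph on $Z$ in which two vertices are adjacent if they are attachments of a common bridge.

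\begin{lemma}\label{lem:split}
Let $X$ be a planar network of diameter $O(D)$ with at least one edge. Let $\mu$ assign non-negative integers of size $n^{O(1)}$ to its vertices, with total $\mu(X)>0$. In $\Ot(D)$ rounds one can compute a non-empty set $Z$, invariant under isomorphisms of $(X,\mu)$, such that:
\begin{enumerate}
\item every component $C$ of $X-Z$ has at most two neighbors, and $\mu(C)\le\frac23\mu(X)$;
\item $|Z|\le2$, or the torso is a cycle, or the torso is 3-connected.
\end{enumerate}
If $|Z|\ge3$, one also obtains a plane embedding of the torso and the lengths of its faces.
\end{lemma}

\begin{proof}
Embed $X$. We first find a central 2-connected part $B$ of $X$, and then the center of the decomposition tree of $B$.

\medskip\noindent\emph{Weights.}
Put $L=6|E(X)|$ and
\[
w(uv)=2+\lfloor L\mu(u)/\deg u\rfloor+\lfloor L\mu(v)/\deg v\rfloor,
\]
where $\deg$ is the usual degree. The total weight $W$ is at most $\frac43L\mu(X)$. The edges meeting a vertex set $C$ weigh at least $L\mu(C)$. So if they weigh at most $W/2$, then $\mu(C)\le\frac23\mu(X)$. Call an edge set \emph{heavy} if it weighs more than $W/2$.

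We compute integers $\chi(u,e)$, for $u\in e$, such that $\chi(u,e)+\chi(v,e)=w(e)$ for every edge $e=uv$, and $\sum_e\chi(u,e)\equiv0\pmod W$ for every $u$. To do so, split the weights of the edges outside a BFS tree arbitrarily. Then go up the tree, letting each non-root vertex use its parent edge to make its sum zero. The sum at the root is $W$. For every edge set $A$, it follows that
\begin{equation}\label{eq:flow}
w(A)\equiv\sum_{u}\ \sum_{e\in A,\ e\ni u}\chi(u,e)\pmod W,
\end{equation}
where $u$ ranges only over the vertices that $A$ shares with the other edges.

\medskip\noindent\emph{Flooding.}
Twice we will have a family of edge sets, called \emph{caps}. Each cap shares at most two vertices, its \emph{poles}, with the other edges. Its remaining vertices are inner. Each pole knows the weight and the poles of the cap, and which of its own edges belong to the cap.

A pole sends along each edge the weight and the poles of the heaviest of its caps containing that edge. A vertex is \emph{marked} when it receives a message that does not name it as a pole. It forwards on all its edges the heaviest such message it has received.

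\begin{claim}\label{cl:flood}
Let $Z'$ be a non-empty set containing no inner vertex of a cap. Suppose that for every component $C$ of the complement of $Z'$, some cap meets the bridge of $C$, and all heaviest such caps contain this bridge. Then after $O(D)$ rounds exactly the vertices outside $Z'$ are marked.
\end{claim}
\begin{proof}
A message is forwarded only by inner vertices of its cap, so $Z'$ is never marked. Consider a component $C$ and the heaviest caps meeting its bridge. All vertices of $C$ are inner vertices of these caps, and all attachments are poles. So each attachment sends a message of such a cap along each edge into $C$, and no heavier message enters $C$. Every vertex of $C$ is joined to an attachment by a path of length $O(D)$ through $C$.
\end{proof}

\noindent\emph{Cut vertices.}
Two edges at $u$ lie in different bridges of $\{u\}$ exactly when they are separated by two angles of $u$ that belong to the same face. So $u$ can group its edges into bridges and weigh them by~\eqref{eq:flow}.

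At most one vertex has no heavy bridge. Indeed, for $u\ne v$, the bridge of $\{u\}$ containing $v$ and the bridge of $\{v\}$ containing $u$ overlap and cover all edges, so one of them is heavy. If a vertex $u$ has no heavy bridge, return $Z=\{u\}$.

Otherwise, direct the tree of cut vertices and biconnected components toward the heavy bridges. It has a unique sink, which is a biconnected component $B$. For each cut vertex, let the complement of its heavy bridge be a cap. Every cap is contained in the cap of a vertex of $B$, and the latter caps are edge-disjoint. So Claim~\ref{cl:flood} identifies $V(B)$. If $B$ is an edge, return $Z=V(B)$.

Otherwise, move the $\mu$-weight of each component of $X-V(B)$ to its neighbor in $B$. The graph $B$ has diameter $O(D)$. Recompute the faces, $w$, $W$ and $\chi$ for $B$ with the new vertex weights. The components hanging at single vertices of $B$ already satisfy condition 1. So it suffices to find a canonical set $Z\subseteq V(B)$ that satisfies condition 2 and whose bridges in $B$ have two attachments and are not heavy.

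\medskip\noindent\emph{The center of $B$.}
All degrees in $B$ are at least two, so every edge weighs less than $W/2$. Call a node of the decomposition tree \emph{central} if none of its sets $E(e)$ is heavy. Since all weights are positive, there is one central node or there are two adjacent ones. At most one of them is a cycle. Define $Z$ as follows.
\begin{itemize}
\item If a central node is a cycle, $Z$ is its vertex set.
\item Otherwise, if there are two central nodes, $Z$ is their common pair of vertices.
\item Otherwise, $Z$ is the vertex set of the central node.
\end{itemize}
This set has the required properties and does not depend on the embedding. We compute it with the help of the following claim.

\begin{claim}\label{cl:pairs}
In $\Ot(D)$ rounds, every vertex $u$ learns the following for every two faces $f,g$ at $u$: their number of common vertices, and the two ends and the weight of their heavy segment, if there is one.
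\end{claim}
\begin{proof}
For a common vertex $v$, let $\theta(v)\in\mathbb Z_W$ be the sum of $\chi(v,e)$ over the edges met when turning clockwise at $v$ from $f$ to $g$. It is a difference of two prefix sums of $\chi(v,\cdot)$ around $v$, one for each angle. By~\eqref{eq:flow}, the segment from $v$ to the next common vertex $v'$ weighs $\theta(v)-\theta(v')$ modulo $W$. So the segment weights are the gaps between the points $\theta(v)$ on the circle $\mathbb Z_W$. To find a gap longer than $W/2$, it suffices to know the least and the greatest point in each of $[0,W/2)$ and $[W/2,W)$.

The vertex--face incidence graph is simple, bipartite and planar. Repeatedly remove all its nodes of remaining degree at most $7$, directing their remaining edges outward and breaking conflicts by identifiers. Half of the nodes disappear each time. After $O(\log n)$ face aggregations, all edges are directed and all out-degrees are at most $7$.

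Each face $f$ now broadcasts, for each of its out-neighbors $v$, the identifier of $v$ and the prefix sum of $v$ at $f$. It also broadcasts the faces to which $v$ points and the prefix sums of $v$ at those faces. From the broadcasts of $f$ and $g$, the vertex $u$ learns every common vertex $v$ together with $\theta(v)$, except those that point to both $f$ and $g$.

Call $\{f,g\}$ a \emph{link} if some vertex points to both faces. Choose one such witness for each link, and number the out-edges of each vertex. Sort the links into $\binom72=21$ groups, according to the two numbers used by their witnesses. In one group the witnesses are distinct, so the group is a planar graph on the faces. Hence any $j$ faces span at most $63j$ links.

We can therefore peel again. A face with at most $252$ remaining links takes charge of them and is removed. It finds them by aggregating the $253$ least distinct identifiers of its remaining partners. After $O(\log n)$ iterations, every link is in the charge of a face, and each face has $O(1)$ links. For each of its links, the face aggregates the number of vertices pointing to both faces and their four extreme $\theta$-values, with identifiers. It broadcasts the result, which reaches $u$.
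\end{proof}

Below, a \emph{pair} means two faces with at least two common vertices. There are three cases, which the network distinguishes on a BFS tree.

\emph{Some pair has at least three common vertices and no heavy segment.} By Proposition~\ref{prop:tutte}(b), this happens exactly when a cycle node is central. Then $Z$ is the set of common vertices of the pair.

\emph{Otherwise, some pair has two common vertices $u,v$ and no heavy segment.} Both segments weigh $W/2$. By Proposition~\ref{prop:tutte}(a), they come from a node, which is then central and so is not a cycle. If it is a bond, its vertices are $u,v$. If it is 3-connected, one of its sets $E(e)$ weighs $W/2$, and the neighboring node is central too. In both cases $Z=\{u,v\}$.

\emph{Every pair has a heavy segment.} Let the caps be the complements of the heavy segments. By Claim~\ref{cl:pairs}, their poles have the information needed for flooding. Let $\tau$ be a central node, and let $e$ be an edge of its skeleton. By Proposition~\ref{prop:tutte}(b), the complement of $E(e)$ is a segment of some pair. The other segments of this pair lie in $E(e)$ and are not heavy. So $E(e)$ is a cap and weighs less than $W/2$. In particular, $\tau$ is the only central node.

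By Proposition~\ref{prop:tutte}(a), every cap comes from some node. If this node is not $\tau$, its skeleton edge leading toward $\tau$ represents a heavy set. The cap avoids that set, so it lies inside one of the sets $E(e)$ of $\tau$. If the node is $\tau$, the cap is one of the sets $E(e)$, or $\tau$ is a bond and the cap is a union of them. Thus Claim~\ref{cl:flood} applies and identifies $Z$.

\medskip
Finally, the bridges of $Z$ and their attachments are found by Proposition~\ref{prop:tools}. If $|Z|\ge3$, the torso is the skeleton of a central node. By Proposition~\ref{prop:tutte}(b), a vertex of $Z$ obtains its order of torso edges by grouping its edges in $B$ according to the other attachment of their bridge. The angles between different groups are the angles of the torso. Counting them on each face of $B$ gives the face lengths.
\end{proof}

\subsection{Identifying the Torso}

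Let $H$ be a torso given by Lemma~\ref{lem:split}, with at least three vertices. Suppose its vertices and directed edges carry labels of $O(1)$ words. The \emph{length} of an edge $uv$ of $H$ is the least length of a $u$--$v$ path inside a bridge with attachments $u,v$. A BFS in each bridge finds such a path, and we use it to simulate $uv$. These paths are edge-disjoint. Distances in $H$ equal distances in $X$, so they are $O(D)$. We include the length in the label of the edge.

A \emph{flag} is a mutually incident triple of a vertex, an edge and a face of $H$. The involutions $\rho_0,\rho_1,\rho_2$ change the vertex, the edge and the face of a flag, respectively. They act on the right. The \emph{tag} of a flag consists of the label and degree of its vertex, the label of its edge directed away from that vertex, and the number of edges of its face.

A \emph{flag isomorphism} is a bijection between flags that preserves tags and commutes with the $\rho_i$. It induces an isomorphism of the labeled graphs. Conversely, every isomorphism of labeled torsos is induced by a flag isomorphism. This is clear for cycles, and for 3-connected graphs it is Whitney's theorem~\cite{Whit33}.

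\begin{lemma}\label{lem:map}
In $\Ot(D)$ rounds one can compute a word $\tau(H)$, a word $a(x)$ for each flag $x$, and whether $H$ has a non-trivial automorphism. For two labeled torsos run with the same random string, $\tau(H)=\tau(H')$ if and only if they are isomorphic. In that case, $a(x)=a(x')$ if and only if some flag isomorphism maps $x$ to $x'$.
\end{lemma}
\begin{proof}
We maintain a non-empty set $\Sigma$ of \emph{candidate} flags, invariant under flag isomorphisms. Initially it contains all flags. Each iteration takes $O(D)$ rounds and proceeds as follows.

\medskip\noindent\emph{Addresses.}
Let $d(v)$ be the distance from $v$ to the nearest vertex of a candidate. We define the \emph{address} $a(x)$ of each flag $x$ at $v$, in order of increasing $d(v)$.

If $d(v)=0$, the \emph{entries} at $v$ are the candidates at $v$, and they have the empty key. Otherwise, consider each edge $v'v$ with $d(v')+\mathrm{length}(v'v)=d(v)$, and each of the two flags $y$ at $v'$ on this edge. Then $y\rho_0$ is an entry at $v$, with key $a(y)$.

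For each entry $z$ at $v$, there is a unique $j$ with $0\le j<2\deg v$ such that the alternating product $\rho_1\rho_2\rho_1\cdots$ of length $j$ takes $z$ to $x$. Choose the entry for which the pair (key, $j$) is least. It is unique, since $x$ and $j$ determine $z$. Let $a(x)$ be the hash of this pair, in a batch indexed by the iteration and by $d(v)$. All candidates get the same address.

Following the chosen entries backward from $x$ leads to a candidate $\sigma$. We say that $x$ is in the \emph{cell} of $\sigma$. The address of $x$ determines a product of the $\rho_i$ that takes $\sigma$ to $x$. Hence the flags of one cell have distinct addresses.

All addresses are computed by one wave. At time $d(v)$, the vertex $v$ computes the addresses of its flags and sends two of them along each incident edge of $H$. The messages that reach a vertex first are exactly its entries.

\medskip\noindent\emph{Types.}
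The \emph{record} of a flag $x$ consists of its tag and the addresses of $x$, $x\rho_0$, $x\rho_1$ and $x\rho_2$. The \emph{type} of a candidate is the hash of the multiset of records in its cell. All types are computed by running the wave backward, with $O(1)$ words on each edge.

If the types are not all equal, consider the least and the greatest. Keep in $\Sigma$ only the candidates of the less frequent of these two types, preferring the least in case of a tie. This at least halves $\Sigma$ and keeps it invariant. So after $O(\log n)$ iterations all candidates have the same type. We return this type as $\tau(H)$, together with the last addresses.

\medskip\noindent\emph{Correctness.}
Every step is invariant under flag isomorphisms. So isomorphic torsos have the same $\tau$, and corresponding flags have the same address.

Conversely, suppose $\tau(H)=\tau(H')$, where possibly $H=H'$. Let $\sigma,\sigma'$ be any final candidates of $H$ and $H'$. All cells of both torsos have the same records, and addresses are distinct within a cell. Hence the address of a flag determines its record. By induction on length, for every product $\omega$ of the $\rho_i$, the flags $\sigma\omega$ and $\sigma'\omega$ have the same address, and therefore the same tag.

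Consider the cubic graph on the flags of $H$ in which $x$ is joined to $x\rho_i$ by an edge of color $i$. It is connected and embedded in the sphere, and its faces are bounded by its two-colored cycles. Up to backtracking, every closed walk from $\sigma$ is therefore a concatenation of walks of the following form: follow some $\omega$, go around a two-colored cycle, and return along $\omega$. The length of that cycle is $4$, twice a vertex degree, or twice a face length. It is thus determined by the two colors and the tag of $\sigma\omega$. So the same walk is closed when started at $\sigma'$.

By symmetry, $\sigma\omega=\sigma$ if and only if $\sigma'\omega=\sigma'$. Consequently, $\sigma\omega\mapsto\sigma'\omega$ is a well-defined flag isomorphism. If $a(x)=a(x')$, apply this to the candidates whose cells contain $x$ and $x'$. The resulting isomorphism maps $x$ to $x'$.

Flag automorphisms act freely, and $\Sigma$ is one orbit. So their number is $|\Sigma|$. Only the identity fixes all vertices of $H$, except that for a cycle the exchange of the two faces also does. Hence $H$ has a non-trivial automorphism exactly when $|\Sigma|>1$, or $|\Sigma|>2$ for a cycle.
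\end{proof}

\subsection{Wrap-up}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
We build the hierarchy from the root, using depth as the level. A single edge is a leaf. Any other piece with at most seven vertices has its edges as children, with both ends as terminals.

For a larger piece $X$, apply Lemma~\ref{lem:split}. At even depths, let $\mu$ be $1$ on all vertices. At odd depths, let $\mu$ be $1$ on the terminals and $0$ elsewhere. The children of $X$ are the bridges of $Z$. The terminals of a child are its attachments and the terminals of $X$ that it contains.

At even depths, each child has at most $\frac23|V(X)|+2\le\frac{11}{12}|V(X)|$ vertices. So the depth is $O(\log n)$. By induction, pieces have at most $12$ terminals at even depths and at most $14$ at odd depths, since $\frac23\cdot14+2<12$. By Lemma~\ref{lem:diam}, the pieces of one depth are edge-disjoint planar networks of diameter $O(D)$. They are split in parallel in $\Ot(D)$ rounds. The hierarchy is canonical because $Z$ is.

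We evaluate the pieces from the bottom up. Small pieces are gathered and handled by Lemma~\ref{lem:join}. For a larger piece $X$ and each of its $O(1)$ frames $\psi$, we label the torso as follows.

Given a child and an order of its attachments, frame the child by listing its attachments and then its other terminals in the order of $\psi$. The \emph{signature} of the child is its name for this frame, together with the ranks in $\psi$ of those other terminals. A directed edge $(u,v)$ is labeled by the hashed multiset of signatures of the children with attachments $u,v$, taken in this order. A vertex $u$ is labeled by its color, its rank in $\psi$ if it has one, and the hashed multiset of signatures of the children attached only at $u$. The vertex $u$ computes these labels by itself.

An isomorphism of framed pieces induces an isomorphism of labeled torsos. Conversely, given an isomorphism of labeled torsos, match children that have corresponding attachments and equal signatures, in any way. Gluing isomorphisms between the matched children gives an isomorphism of framed pieces.

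So we can take $\name(X,\psi)=\tau(H)$, using Lemma~\ref{lem:map} with separate batches for each depth. We let $\pos(X,\psi;Y,\varphi)$ be the hash of the following data:
\begin{itemize}
\item $\name(X,\psi)$ and $\name(Y,\varphi)$;
\item for each entry of $\varphi$, whether it is an attachment, and its rank in $\psi$ if it has one;
\item the least address of a flag on the directed edge joining the attachments of $Y$ in the order of $\varphi$, or of a flag at the only attachment of $Y$.
\end{itemize}
If these data agree for $(Y,\varphi)$ and $(Y',\varphi')$, then a torso isomorphism maps the attachments of $Y$ to those of $Y'$, in order. The two children have the same signature. So we may match them in the gluing above, by an isomorphism taking $\varphi$ to $\varphi'$. The converse follows from invariance.

Finally, $\sym(X)$ holds exactly when the labeled torso has a non-trivial automorphism, or two children have the same attachments and the same signature. The attachments detect the latter locally. If $|Z|\le2$, the labeled torso occupies $O(1)$ words. It is then broadcast in $X$, and its isomorphism type and orbits are found directly, in place of Lemma~\ref{lem:map}.

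Each level takes $\Ot(D)$ rounds and $\Ot(D)$ batches. Lemma~\ref{lem:outputs} completes the proof.
\end{proof}

\section{A Deterministic Lower Bound}\label{sec:lower}

The following reduction from equality is of the kind used in~\cite{GS16,LM20}.

\lowerthm*

\begin{proof}
Let $x$ be a binary string of length $2j$ with $j$ ones. Take a path $v_0,\dots,v_{2j+2}$ rooted at $v_0$, and attach a leaf to $v_i$ whenever $x_i=1$. These rooted trees are asymmetric and pairwise non-isomorphic, and they have the same size and height. Fix $2^j$ of them. For a set $A$ of $2^{j-1}$ of these trees, let $R_A$ be obtained by joining their roots to a new root.

Join the roots of $R_A$ and $R_B$ by an edge. The resulting tree has $n=\Theta(j2^j)$ vertices and diameter $O(\log n)$, and the new edge is its center. It has a non-trivial automorphism exactly when $A=B$.

Two players holding $A$ and $B$ can simulate a \CONGEST{} algorithm on this tree with $O(\log n)$ bits per round. Deterministic equality on $\binom{2^j}{2^{j-1}}$ inputs requires $\Omega(2^j)$ bits~\cite{KN97}. So the algorithm needs $\Omega(2^j/\log n)=\Omega(n/\log^2n)$ rounds.
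\end{proof}

\section{Conclusion}\label{sec:conclusion}

Planar networks and networks of bounded treewidth can compute their orbits and a fingerprint of their isomorphism type in $\Ot(D)$ rounds, and they need randomness to do so.

The main remaining question is whether the same holds for every class that excludes a fixed minor. Our proofs do not give this, even for bounded genus. Lemma~\ref{lem:gather} needs boundaries of constant size, and Lemma~\ref{lem:map} needs a unique embedding in the sphere.

A second question concerns the dependence on $k$ in Theorem~\ref{thm:tw}, which is non-elementary. Can \symmetry{} be solved in $\Ot(k^{O(1)}D)$ rounds? Graphs excluding a fixed apex graph as a minor have treewidth $O(D)$. A positive answer would therefore give $\Ot(D^{O(1)})$ rounds on all these classes.

\end{document}
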